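\documentclass{amsart}

\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\spr}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness for Singular Schr\"odinger Operators]{A Short Proof of
Inverse Spectral Uniqueness for Singular One-Dimensional Schr\"odinger
Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Eckhardt and Teschl showed that eigenvalues and norming constants determine a
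singular Schr\"odinger operator with purely discrete spectrum, provided the
underlying entire solutions have finite growth order and matching high energy
asymptotics. We give a short proof of this theorem, based on the identities of
Lagrange and Parseval and one application of the Phragm\'en--Lindel\"of
principle. It uses neither Weyl functions nor the ordering theorem of de
Branges, and it shows that all assumptions on the spectrum can be dropped.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

This note deals with the question whether a Schr\"odinger operator
\be\label{eq:H}
H = -\frac{d^2}{dx^2} + q(x), \qquad x\in(a,b),
\ee
with a real, locally integrable potential is determined by its spectral
measure. For a regular endpoint $a$ the affirmative answer goes back to Borg
\cite{borg} and Marchenko \cite{mar}. A scalar spectral measure also exists for
many singular endpoints, as is known from the work of Kodaira \cite{ko},
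Gesztesy and Zinchenko \cite{gz}, and Kostenko, Sakhnovich, and Teschl
\cite{kst}. It then depends on the choice of an entire solution $\phi(z,x)$,
and a uniqueness theorem has to restrict this choice.

Eckhardt and Teschl \cite[Theorem~5.2]{et} proved such a theorem for two
operators whose solutions $\phi$ have finite growth order and the same
asymptotics along sufficiently many rays, and whose spectra are discrete with
finite convergence exponent. Their proof passes through a second entire
solution, the singular Weyl function with its integral representation, and a
local Borg--Marchenko argument. The resulting entire function is controlled by
a minimum modulus estimate and by a solution of finite order at the right
endpoint, which is built from canonical products and Krein's theorem. The same
approach is taken for Dirac operators in \cite{bekt}. A different one, due to
Eckhardt \cite{je} (see also \cite{egnt}), rests on the ordering theorem of de
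Branges and replaces the condition along rays by a bounded type condition.

We prove the theorem of Eckhardt and Teschl without any of these tools. For two
operators with the same spectral measure $\rho$ we compare the functions
\[
A_j(z) = \int_a^x \phi_j(z,t)\phi_j(0,t)\,dt, \qquad j=0,1.
\]
From them we form one entire function, which vanishes by the
Phragm\'en--Lindel\"of principle and whose value at the origin is
$\spr{A_0}{A_1}-\|A_0\|^2$ in $L^2(\R,d\rho)$. By symmetry $A_0=A_1$ in this
space, and the theorem follows by varying $x$. The nature of the spectrum plays
no role, so we obtain a stronger statement, which we have not found in the
literature.

Several ideas are borrowed. Our entire function is modeled on the one in de
Branges' proof of his ordering theorem \cite[Theorem~35]{db}. The $A_j$ are
reproducing kernels of the spaces studied by Remling \cite{rem} and Eckhardt
\cite{je}, and the recovery of the potential by differentiating these kernels
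appears in \cite{je}; see also the Paley--Wiener method of Bennewitz
\cite{ben2}. Concluding by Phragm\'en--Lindel\"of and Liouville is the scheme
of \cite{ben1}, \cite{kst}, \cite{et}. What we add is the observation that one
kernel from each space suffices, so that the spaces themselves never have to be
compared.

Section~\ref{sec:st} introduces the spectral measure and the kernels, and
Section~\ref{sec:gr} contains two elementary estimates, which are of a
classical nature but are proved in full. The uniqueness theorem is established
in Section~\ref{sec:ur}. In Section~\ref{sec:ho} we apply it to potentials
which are close to the harmonic oscillator on one half-line only.

\section{The spectral transformation}
\label{sec:st}

Let $-\infty\le a<b\le\infty$, let $q\in L^1_{\mathrm{loc}}(a,b)$ be
real-valued, and let $H$ be a self-adjoint realization of \eqref{eq:H} in
$L^2(a,b)$ with separated boundary conditions (see \cite[Chapter~9]{te}). As in
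\cite{et}, we assume that we are given a solution $\phi(z,x)$ of
\be
-\phi''(z,x) + q(x)\phi(z,x) = z\,\phi(z,x), \qquad z\in\C,
\ee
with the following properties. For every $z$, the function $\phi(z,\cdot\,)$ is
nontrivial, square integrable near $a$, and satisfies the boundary condition at
$a$, if there is one. For every $x$, the functions $\phi(\,\cdot\,,x)$ and
$\phi'(\,\cdot\,,x)$ are entire and real on $\R$. If these entire functions all
have order at most $s$, then $\phi$ is said to be of \emph{growth order at most
$s$}.

The \emph{spectral measure} associated with $\phi$ is the measure $\rho$ in the
following expansion theorem, which is all we need to know about it.

\begin{theorem}[\cite{gz}, {\cite[Section~3]{kst}}]\label{thm:U}
There is a locally finite Borel measure $\rho$ on $\R$ such that the map
\be
(Uf)(\lam) = \int_a^b \phi(\lam,t) f(t)\,dt,
\ee
defined for $f\in L^2(a,b)$ vanishing near $b$, extends to a unitary operator
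from $L^2(a,b)$ onto $L^2(\R,d\rho)$ which takes $H$ to multiplication by
$\lam$.
\end{theorem}

If $H$ has purely discrete spectrum with eigenvalues $\lam_n$, then
\be\label{eq:rhodisc}
\rho = \sum_n \gamma_n^{-2}\delta_{\lam_n}, \qquad
\gamma_n^2 = \int_a^b \phi(\lam_n,t)^2\,dt,
\ee
where the $\gamma_n^2$ are called norming constants. In this case, which is the
one in \cite[Theorem~5.2]{et}, Theorem~\ref{thm:U} merely says that the
eigenfunctions $\phi(\lam_n,\cdot\,)/\gamma_n$ form an orthonormal basis.

Fix $x\in(a,b)$ and set
\be\label{eq:KA}
K(z,w) = \int_a^x \phi(z,t)\phi(w,t)\,dt, \qquad A(z)=K(z,0).
\ee
The Wronskian of $\phi(z,\cdot\,)$ and $\phi(w,\cdot\,)$ vanishes at $a$, so
Lagrange's identity reads
\be\label{eq:lag}
(z-w)K(z,w) = \phi(z,x)\phi'(w,x) - \phi'(z,x)\phi(w,x).
\ee
For $w=z^*$, the complex conjugate of $z$, it becomes
\be\label{eq:im}
\im\big(\phi'(z,x)\phi(z,x)^*\big) = -\im(z)\int_a^x |\phi(z,t)|^2\,dt.
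\ee
The left-hand side of \eqref{eq:im} is smooth in $z$ and vanishes on $\R$.
Hence the integral on the right is bounded on bounded sets of nonreal $z$, and
then on all bounded sets by Fatou's lemma. By the Cauchy--Schwarz inequality,
the integral in \eqref{eq:KA} therefore converges at $a$ locally uniformly in
$z$, and $K(\,\cdot\,,w)$ is entire. Finally, $K(\,\cdot\,,w)$ is the transform
of $\phi(w,\cdot\,)\chi_{(a,x)}$, so Parseval's identity gives
\be\label{eq:par}
\int_\R K(\lam,\mu)K(\lam,w)\,d\rho(\lam) = K(\mu,w), \qquad \mu,w\in\R.
\ee
In particular, the norm of $A$ in $L^2(\R,d\rho)$ satisfies
\be\label{eq:norm}
\|A\|^2 = A(0) = \int_a^x \phi(0,t)^2\,dt > 0.
\ee

\begin{lemma}\label{lem:zeros}
Every zero $\mu$ of $A$ is real and simple, and
\be\label{eq:orth}
\int_\R \frac{A(\lam)}{\lam-\mu}\,\lam A(\lam)\,d\rho(\lam) = 0.
\ee
\end{lemma}

\begin{proof}
If $A(\mu)=0$, then \eqref{eq:lag} shows that the nonzero vector
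$(\phi(\mu,x),\phi'(\mu,x))$ equals $\kappa\,(\phi(0,x),\phi'(0,x))$ for some
$\kappa\ne0$. Using \eqref{eq:lag} again, we find
\[
K(z,\mu) = \kappa\, z\, \frac{A(z)}{z-\mu}.
\]
At $z=\mu^*$ the left-hand side is positive. Since $A(\mu^*)=A(\mu)^*=0$, this
is only possible if $\mu$ is real and simple. By \eqref{eq:par}, $\kappa$ times
the integral in \eqref{eq:orth} equals $K(\mu,0)=A(\mu)=0$.
\end{proof}

\section{Growth estimates}
\label{sec:gr}

All rays start at the origin, and $f\sim g$ means $f/g\to1$. We first recall
the well-known high energy behavior of $\phi$ (cf.\ \cite[Section~9.4]{te},
\cite[Lemma~2.4]{et}).

\begin{lemma}\label{lem:as}
Let $c,x\in(a,b)$ and $k=\sqrt{-z}$ with $\re(k)>0$. As $|z|\to\infty$ along a
nonreal ray,
\be
\phi'(z,x) \sim k\,\phi(z,x), \qquad \phi(z,x)\sim \E^{k(x-c)}\phi(z,c).
\ee
\end{lemma}

\begin{proof}
We suppress $z$ and put $u=\phi'+k\phi$. On the ray, $\re(k)$ and $|\im(k)|$
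are fixed positive multiples of $|k|$. By \eqref{eq:im}, $\phi$ has no zeros
and $\im(\phi'/\phi)$ has the sign of $-\im(z)$, which is the sign of $\im(k)$.
Thus $|u/\phi|\ge|\im(k)|$. The differential equation gives
$u'/u = k+q\phi/u$, and hence
\be\label{eq:u}
u(t) = \E^{k(t-x)}u(x)\big(1+\OO(1/k)\big),
\ee
locally uniformly in $t$. Now integrate $(\E^{kt}\phi)'=\E^{kt}u$ from some
fixed $y<x$ to $x$ and divide by $\E^{kx}u(x)$. This yields
\[
\frac{\phi(x)}{u(x)}
= \OO\big(\E^{2k(y-x)}\big) + \int_y^x \E^{2k(t-x)}\big(1+\OO(1/k)\big)\,dt
= \frac{1}{2k}+\OO(1/k^2).
\]
So $u\sim 2k\phi$ at every point. This is the first claim, and together with
\eqref{eq:u} it gives the second.
\end{proof}

For $s>0$, call a finite nonempty family of nonreal rays
\emph{$s$-admissible} if it cuts the plane into sectors of opening less than
$\pi/s$. By the Phragm\'en--Lindel\"of principle \cite[Section~6.1]{lev}, an
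entire function of order at most $s$ which is bounded on such a family is
bounded on $\C$.

\begin{lemma}\label{lem:pl}
Let $A$, $B$ be entire of order at most $s$, where $B(0)\neq0$ and $B$ has only
real zeros. Suppose that $F$ is entire and satisfies, for some constant $C$,
\be\label{eq:Fbound}
|F(z)| \le \frac{C}{|\sin\vartheta|}
\left(1+\left|\frac{A(z)}{B(z)}\right|\right),
\qquad z=r\E^{\I\vartheta}\in\C\setminus\R.
\ee
If $F$ tends to zero along an $s$-admissible family of rays, then $F\equiv0$.
\end{lemma}

\begin{proof}
Let $m(r,f)$ be the mean of $\log^+|f|$ over the circle $|z|=r$. Jensen's
formula gives $m(r,1/B)\le m(r,B)-\log|B(0)|$. Since $\log|\sin\vartheta|$ is
integrable, \eqref{eq:Fbound} implies
\[
m(r,F)\le m(r,A)+m(r,B)+\OO(1) = \OO(r^{s+\eps})
\]
for every $\eps>0$. As $\log^+|F|$ is subharmonic, the Poisson integral gives
$\log^+|F(z)|\le 3\,m(2|z|,F)$. Thus $F$ has order at most $s$, so it is
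bounded, and it vanishes by Liouville's theorem.
\end{proof}

\section{Uniqueness results}
\label{sec:ur}

Let $H_0$, $H_1$ be two operators as in Section~\ref{sec:st} on intervals
$(a,b_0)$, $(a,b_1)$. The objects belonging to $H_j$ carry the index $j$.

\begin{theorem}\label{thm:main}
Let $\phi_0$ and $\phi_1$ be of growth order at most $s>0$. Suppose that for
one point $c\in(a,b_0)\cap(a,b_1)$ the quotient $\phi_1(z,c)/\phi_0(z,c)$ and
its reciprocal remain bounded as $|z|\to\infty$ along an $s$-admissible family
of rays. If $\rho_0=\rho_1$, then $b_0=b_1$ and $H_0=H_1$.
\end{theorem}

\begin{proof}
Assume $b_0\le b_1$ and write $\rho$ for the common measure. Fix
$x\in(a,b_0)$ with $\phi_0(0,x)\phi_1(0,x)\ne0$, which excludes only isolated
points, and define $A_0$, $A_1$ by \eqref{eq:KA}. By \eqref{eq:lag} these
functions have order at most $s$, and Lemma~\ref{lem:as} gives
\[
zA_j(z) = \phi_j(z,x)\phi_j'(0,x)-\phi_j'(z,x)\phi_j(0,x)
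\sim -k\,\E^{k(x-c)}\phi_j(z,c)\phi_j(0,x).
\]
Hence $A_0/A_1$ and $A_1/A_0$ remain bounded as $|z|\to\infty$ along the rays.

Consider the function
\be\label{eq:F}
F(z) = \frac{1}{A_1(z)}\int_\R
\frac{A_0(\lam)A_1(z)-A_0(z)A_1(\lam)}{\lam-z}\,\lam A_1(\lam)\,d\rho(\lam).
\ee
The integrand is entire in $(z,\lam)$. For $|z|\le R$ and $|\lam|\ge 2R$ it is
dominated by a multiple of $|A_0(\lam)A_1(\lam)|+A_1(\lam)^2$, which is
$\rho$-integrable. So the integral is entire. By Lemma~\ref{lem:zeros} it
vanishes at the zeros of $A_1$, which are real and simple. Therefore $F$ is
entire.

For nonreal $z=r\E^{\I\vartheta}$ we have
\[
F(z) = \int_\R \frac{\lam}{\lam-z}
\left(A_0(\lam)-\frac{A_0(z)}{A_1(z)}A_1(\lam)\right)A_1(\lam)\,d\rho(\lam),
\qquad
\left|\frac{\lam}{\lam-z}\right|\le\frac{1}{|\sin\vartheta|}.
\]
Thus \eqref{eq:Fbound} holds with $A=A_0$ and $B=A_1$, and $F$ tends to zero
along the rays by dominated convergence. By Lemma~\ref{lem:pl}, $F\equiv0$.
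Setting $z=0$ in \eqref{eq:F} and using \eqref{eq:norm}, we get
\[
0 = F(0) = \spr{A_0}{A_1}-\frac{A_0(0)}{A_1(0)}\|A_1\|^2
= \spr{A_0}{A_1}-\|A_0\|^2.
\]
The same argument with the indices exchanged gives
$\spr{A_0}{A_1}=\|A_1\|^2$. Consequently,
\be\label{eq:equal}
A_0=A_1 \quad\text{in } L^2(\R,d\rho).
\ee

We now let $x$ vary. Taking norms in \eqref{eq:equal} and differentiating
\eqref{eq:norm} with respect to $x$ shows that $\phi_0(0,x)^2=\phi_1(0,x)^2$ on
$(a,b_0)$. Both solutions are continuously differentiable and have only simple
zeros, so they agree up to a constant sign. Replacing $\phi_1$ by $-\phi_1$ if
necessary, which changes neither $\rho_1$ nor $A_1$, we may assume that they
are equal. Then \eqref{eq:equal} states that $U_0f_x=U_1f_x$ for
$f_x=\phi_0(0,\cdot\,)\chi_{(a,x)}$. The $f_x$ span a dense subspace of
$L^2(a,b_0)$, because $\phi_0(0,\cdot\,)\neq0$ almost everywhere. Hence
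$U_1=U_0$ on $L^2(a,b_0)\subseteq L^2(a,b_1)$. Since $U_0$ is onto and $U_1$ is
one-to-one, it follows that $b_0=b_1$ and $U_0=U_1$. Finally,
$H_0=U_0^{-1}\lam\, U_0=U_1^{-1}\lam\, U_1=H_1$.
\end{proof}

The theorem of Eckhardt and Teschl is the following special case.

\begin{corollary}[{\cite[Theorem~5.2]{et}}]\label{cor:et}
Let $\phi_0$ and $\phi_1$ be of growth order at most $s>0$, with
$\phi_1(z,c)\sim\phi_0(z,c)$ along an $s$-admissible family of rays for one
$c\in(a,b_0)\cap(a,b_1)$. Let the spectra of $H_0$ and $H_1$ be purely discrete
with convergence exponent at most $s$. If $\rho_0=\rho_1$, that is, if the
eigenvalues and the norming constants in \eqref{eq:rhodisc} agree, then
$H_0=H_1$.
\end{corollary}

\begin{remark}
If two singular Weyl functions differ by an entire function, then Stieltjes
inversion assigns the same spectral measure to both. Hence
Theorem~\ref{thm:main} also contains Corollaries~4.3 and~5.1 of \cite{et},
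with no growth condition on the second solutions or on that entire function.
\end{remark}

\begin{remark}
The hypothesis on $\phi_1/\phi_0$ cannot be omitted. As noted in \cite{et},
translating a potential on $\R$, together with its solution $\phi$, does not
change the spectral measure.
\end{remark}

\section{Perturbed harmonic oscillators}
\label{sec:ho}

We end with an application which uses the absence of spectral assumptions in
Theorem~\ref{thm:main}. Let $0<b\le\infty$ and let
$q\in L^1_{\mathrm{loc}}(-\infty,b)$ be real-valued with
\be\label{eq:ho}
\int_{-\infty}^0 \frac{|q(x)-x^2|}{1+|x|}\,dx<\infty.
\ee
No further condition is imposed for $x>0$, so $H$ may well have continuous
spectrum.

We take the following facts about the direct problem from
\cite[Theorem~6.1 and Lemma~6.3]{et}, which build on estimates of Chelkak,
Kargaev, and Korotyaev \cite{ckk}; we apply them to the potential equal to $q$
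for $x<0$ and to $x^2$ for $x>0$. The endpoint $-\infty$ is in the limit point
case, and there is a unique solution with
\be\label{eq:weber}
\phi(z,x)\sim D_{\frac{z-1}{2}}(-\sqrt2\,x), \qquad x\to-\infty,
\ee
where $D_\nu$ is the Weber function. It is square integrable near $-\infty$,
the functions $\phi(\,\cdot\,,x)$ and $\phi'(\,\cdot\,,x)$ are real entire of
order at most one for $x\le0$, and $\phi(z,0)\sim D_{\frac{z-1}{2}}(0)$ along
every nonreal ray.

\begin{corollary}
Among all operators whose potentials satisfy \eqref{eq:ho}, the spectral
measure associated with the solution \eqref{eq:weber} determines $b$, $q$, and
the boundary condition at $b$, if there is one.
\end{corollary}

\begin{proof}
Solutions with $z$-independent initial values at $0$ have growth order at most
$1/2$ (see \cite[Section~9.4]{te}), so $\phi$ has growth order at most one on
all of $(-\infty,b)$. The asymptotics of $\phi(z,0)$ do not depend on $q$.
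Hence Theorem~\ref{thm:main} applies with $s=1$, $c=0$, and the four rays
$\arg z=\pm\pi/4,\pm3\pi/4$.
\end{proof}

\end{document}
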